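\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\setlist[enumerate]{nosep,leftmargin=*,label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{When can an effort-maximizing team\\architecture be stable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A designer divides contestants into teams so as to maximize total effort, and
any coalition within the roster cap may leave to form a new team.
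\citet{cw} show, in a linear and a quadratic benchmark, that the partition into
full teams is never both optimal and stable when capacity exceeds two.  We
remove the functional forms and the restriction to that partition.  For
arbitrary size-dependent prizes, incentives, and convex costs, an effort
maximizer can be stable only if it yields no more effort than individual
competition.  The population need only be large enough to fill two rosters,
and this bound is sharp.  When full teams pay best, a stable maximizer exists
if and only if all architectures yield the same effort.  With power prizes and
costs, this never happens at capacity four or more, but it can happen at
capacity three.  In the matched power family we also find the exact stability
and optimality thresholds, and the best stable roster size, at every cost
curvature.
\end{abstract}

\section{Introduction}\label{sec:intro}

If grouping contestants into teams can raise effort at all, the contestants
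will undo the grouping that raises it most.  We prove this in the team contest
of \citet{cw} for every schedule of prizes, incentives, and convex costs,
provided that no team may contain a majority of the population.

Consider an architecture that maximizes total effort.  No reorganization can
make the contest more intense, so a coalition that copies the best-paid team
runs no risk.  It strictly gains whenever effort falls.  At a stable optimum,
every such coalition must therefore leave effort unchanged, no matter where it
recruits.  These equalities, together with the designer's own inequalities,
force each team's winning probability to equal its share of the population.
Dissolving all the teams would then cost the designer nothing.

This necessary condition leads to an exact one.  When members of full teams
earn the most, a stable optimum exists precisely when the designer is
indifferent among all architectures.  We solve the resulting equations for
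power prizes and costs with unrestricted exponents of at least one.  Capacity
four is the point from which stability and optimality are always incompatible.
At capacity three there are exceptions as soon as the population reaches
twelve.

We then locate the two boundaries when prizes and costs have a common
exponent.  At every curvature, the first coalition to block the partition into
full teams takes one member from one team and all but one from another.  The
last architecture to outperform that partition spreads the population evenly
over one more team.  Beyond the first boundary no architecture is stable.

\subsection{Related literature}

The model and the question are due to \citet{cw}, whose results are the
strongest we know on this problem.  Their general theorem says that a
coalition which recruits from identical teams and reproduces their type gains
exactly when effort falls.  This rules out stability of a \emph{strict}
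maximizer with two identical non-singleton teams, and it confines other stable
maximizers to a plateau.  They exclude the plateau for the partition into full
teams, at capacity above two, in a linear and a quadratic benchmark.
Section~\ref{sec:neutrality} builds on their ranking argument and determines
what the plateau is, for any architecture and any primitives.

\citet{cw} obtain both thresholds and the best stable roster size in the same
two benchmarks.  For other matched curvatures, their Online Appendix reduces
stability to two-source coalitions.  It identifies the first blocking pair
when capacity is at most four and, for fixed population and capacity, when the
curvature is near one, near two, or large.  The other cases are left open, and
the optimality threshold is not treated.  Sections~\ref{sec:thresholds}
and~\ref{sec:design} cover the whole matched family.  Our proof of optimality
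follows their strategy of bounding winning probabilities by a cubic, and it
uses their cubic packing inequality.  The new ingredients are
Lemmas~\ref{lem:pair} and~\ref{lem:order}, which work without a closed form
for the equilibrium.

Share functions for asymmetric contests come from \citet{so} and \citet{ch}.
\citet{bl} and \citet{sp} study which groups form in contests, and \citet{kps}
study sorting into teams of fixed capacity.  Two of our steps have antecedents
outside contest theory.  The greedy construction of a stable partition is that
of \citet{fs}.  The passage from invariance under splitting to proportionality
is familiar from claims problems \citep{oneill,jms}.  There invariance is an
axiom, whereas here it has to be derived from stability and optimality.

\section{Model}\label{sec:model}

\subsection{Teams and payoffs}

There are \(N\) identical risk-neutral contestants and a roster capacity
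\(n\), with \(2\le n<N\).  An \emph{architecture} is a partition of the
contestants into teams of size at most \(n\), and we describe it by its team
sizes \(\pi=(k_1,\ldots,k_J)\).  A team of size \(n\) is \emph{full}.  If
\(n\) divides \(N\), the architecture with only full teams is denoted by
\(\pi_n\).  Divisibility is not assumed before Section~\ref{sec:thresholds}.

A team of size \(k\) competes for a prize \(P_k\).  One member, drawn uniformly
after the teams have formed, chooses its effort \(x\), pays \(c_k(x)\), and
receives \(a_k\in(0,P_k]\) out of the prize.  The other members share the
rest.  A team wins with probability \(p=x/X\), where \(X\) is total effort; if
\(X=0\), all teams are equally likely to win.  Each member's ex ante payoff is
\([P_kp-c_k(x)]/k\).

Each \(c_k\) is continuous on \([0,\infty)\), has \(c_k(0)=0\), and is \(C^2\)
on \((0,\infty)\) with \(c_k'>0\) and \(c_k''\ge0\).  The right limit
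\(c_k'(0)\) may be positive, so teams may drop out.  Nothing is assumed about
how \((P_k,a_k,c_k)\) varies with \(k\).

Our leading example is the \emph{power family}
\begin{equation}\label{eq:power}
 P_k=k^\beta,\qquad a_k=k^{\beta-1}[1+q(k-1)],\qquad
 c_k(x)=\frac{x^\rho}{\rho},
\end{equation}
with \(\beta,\rho\ge1\) and \(q\in[0,1]\).  The incentive concentration \(q\)
runs from equal sharing to giving the acting member the whole prize.  The
family is \emph{matched} if \(\beta=\rho\).  The two benchmarks of \citet{cw}
are \(\beta=\rho=1\) and \(\beta=\rho=2\).

\subsection{The effort contest}

For \(X>0\), let the \emph{share} \(s_k(X)\) be the solution \(p\in(0,1)\) of
\begin{equation}\label{eq:foc}
 a_k(1-p)=Xc_k'(pX)
\end{equation}
if \(a_k>Xc_k'(0)\), and zero otherwise.  Put \(s_0=0\) and
\[
 u_k(X)=\frac{P_ks_k(X)-c_k(Xs_k(X))}{k}.
\]

\begin{lemma}[Shares and payoffs]\label{lem:share}
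Every architecture \(\pi\) has a unique pure-strategy equilibrium.  If its
total effort is \(X(\pi)\), a size-\(k\) team wins with probability
\(s_k(X(\pi))\) and its members earn \(u_k(X(\pi))\).  Moreover:
\begin{enumerate}
\item For every \(X>0\), the difference \(X(\pi)-X\) has the sign of
\(\sum_js_{k_j}(X)-1\).
\item The functions \(s_k\) and \(u_k\) are nonincreasing.  Where \(s_k>0\),
both are positive and strictly decreasing.  Elsewhere both are zero.
\end{enumerate}
\end{lemma}

The statements about shares are standard \citep{ch}, and the payoff comparison
is Lemma~2 of \citet{cw}.  Appendix~\ref{app:contest} verifies them with
dropout allowed.

\subsection{Stability and optimality}

A coalition of at most \(n\) contestants may leave their teams and form one
new team.  Those left behind in a team stay together, as in the
\(\delta\)-model of \citet{hk}, and the contest is played under the new
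architecture.

\begin{definition}[Stable architectures and maximizers]
A coalition \emph{blocks} if this move strictly raises the payoff of each of
its members.  An architecture is \emph{stable} if no coalition blocks.  It is a
\emph{maximizer} if no architecture has higher total effort, and a
\emph{strict} maximizer if every other multiset of team sizes has lower total
effort.
\end{definition}

The \emph{individual contest} is the architecture with \(N\) singletons.  We
write \(X_I\) for its total effort.

\section{Stable optima and size neutrality}\label{sec:neutrality}

\subsection{Arbitrary prizes and costs}

\begin{definition}[Size neutrality]
The contest is \emph{neutral up to \(K\)} if \(s_k(X_I)=k/N\) for
\(k=1,\ldots,K\), that is, if
\begin{equation}\label{eq:neutral}
 a_k\Bigl(1-\frac kN\Bigr)=X_I\,c_k'\Bigl(\frac{kX_I}{N}\Bigr),
 \qquad k=1,\ldots,K.
\end{equation}
\end{definition}

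By Lemma~\ref{lem:share}(i), neutrality implies that every architecture with
teams of size at most \(K\) has effort \(X_I\).  The converse follows by
considering one team of size \(k\) and \(N-k\) singletons.

\begin{theorem}[Stable optima are neutral]\label{thm:neutral}
Let \(\pi\) be a stable maximizer whose largest team has size \(K\le N/2\).
Then the contest is neutral up to \(K\).  In particular, \(X(\pi)=X_I\).
\end{theorem}

The proof, in Appendix~\ref{app:neutral}, first shows that a largest team is
also best paid.  Every coalition of \(K\) contestants must then leave effort
unchanged.  As a result, removing any \(t\le K\) members from the other teams
costs those teams exactly the share of a team of size \(t\), and this makes
shares additive.

\begin{corollary}[Useful teams are unstable]\label{cor:unstable}
\leavevmode
\begin{enumerate}
\item If \(N\ge2n\) and some architecture yields more effort than the
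individual contest, then no maximizer is stable.
\item For every \(N>n\), a strict maximizer with at least two non-singleton
teams is unstable, whether or not their sizes are equal.
\end{enumerate}
\end{corollary}

Neutrality also comes close to being sufficient.  Say that \emph{full teams pay
best} if \(u_n(X)>u_k(X)\) whenever \(k<n\) and \(s_k(X)>0\).  This holds
throughout the power family (Lemma~\ref{lem:payoff}).

\begin{theorem}[Exact overlap condition]\label{thm:overlap}
Let \(N\ge2n\).
\begin{enumerate}
\item A stable maximizer containing a full team exists if and only if the
contest is neutral up to \(n\) and \(u_n(X_I)\ge u_k(X_I)\) for all \(k<n\).
If \(n\) divides \(N\), these two conditions hold if and only if \(\pi_n\) is a
stable maximizer.
\item If full teams pay best, a stable maximizer exists if and only if all
architectures yield the same total effort.
\end{enumerate}
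\end{theorem}

Overlap thus requires the \(n-1\) equations \eqref{eq:neutral} for
\(k=2,\ldots,n\).  At pair capacity there is only one, which explains why
\citet{cw} find a single value of \(q\) at which their two regions touch.
Neither the exception nor the population bound can be removed.

\begin{proposition}[Sharpness]\label{prop:sharp}
Let \(n\ge2\), and let effort cost be linear.
\begin{enumerate}
\item For every \(N\ge2n\), there are prizes and incentives under which a
stable maximizer contains a full team.
\item For \(N=2n-1\), there are prizes and incentives under which a stable
maximizer yields strictly more effort than the individual contest.
\end{enumerate}
\end{proposition}

\subsection{Power prizes and costs}

In the power family the neutrality equations can be solved completely.

\begin{theorem}[Overlap in the power family]\label{thm:power}
Assume \eqref{eq:power} and \(N\ge2n\).  A stable maximizer exists if and only
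if
\begin{equation}\label{eq:omega}
 \omega_k=k^{\beta-\rho}[1+q(k-1)](N-k)
\end{equation}
takes the same value for \(k=1,\ldots,n\).
\begin{enumerate}
\item For \(n\ge4\), this never happens.
\item For \(n=3\), it never happens if \(N\le11\).  If \(N\ge12\), it happens
for exactly two pairs \((\rho-\beta,q)\), and both have \(\beta<\rho\).
\item For \(n=2\), it happens exactly when
\(1+q=2^{\rho-\beta}(N-1)/(N-2)\).
\end{enumerate}
\end{theorem}

The non-overlap conclusions in Theorem~4 and Proposition~1 of \citet{cw} are
the special case in which \(\beta=\rho\in\{1,2\}\), capacity divides the
population, and the architecture is \(\pi_n\).

\section{Exact thresholds at every curvature}\label{sec:thresholds}

From now on \(N=Mn\) with \(M\ge2\), and \eqref{eq:power} holds with
\(\beta=\rho>1\).  The remaining matched case, \(\rho=1\), is Theorems~2--4 of
\citet{cw}.  Let \(X_0=X(\pi_n)\), and let \(z_k=Ms_k(X_0)\) measure the
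strength of a size-\(k\) team relative to a full team.  Then \(z_0=0\) and
\(z_n=1\).  Dividing \eqref{eq:foc} for size \(k\) by the same equation for
size \(n\) shows that \(z_k=z_k(q)\) is the unique solution in \((0,M)\) of
\begin{equation}\label{eq:z}
 \frac{(M-1)z^{\rho-1}}{M-z}
 =\Bigl(\frac kn\Bigr)^{\rho-1}\frac{1+q(k-1)}{1+q(n-1)}.
\end{equation}
Let \(0<k<n\).  The last fraction falls strictly from \(1\) to \(k/n\) as
\(q\) runs over \([0,1]\), and \((M-1)/(M-k/n)\) lies strictly between these
two values.  Hence
\begin{equation}\label{eq:zmono}
 z_k(q)\text{ is continuous and strictly decreasing, with }
 z_k(0)>\frac kn>z_k(1).
\end{equation}

\subsection{The stability threshold}

The \emph{canonical coalition} takes one member from one full team and \(n-1\)
members from another.  It leaves effort unchanged when
\begin{equation}\label{eq:qB}
 z_1(q)+z_{n-1}(q)=1.
\end{equation}
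By \eqref{eq:zmono}, this equation has a unique root \(q_B\in(0,1)\).

\begin{theorem}[Exact stability threshold]\label{thm:stability}
For all \(M,n\ge2\) and \(\rho>1\), the architecture \(\pi_n\) is stable if and
only if \(q\le q_B\).  For \(q>q_B\), the canonical coalition blocks it.  No
other architecture is stable at any \(q\).
\end{theorem}

Strength is in general neither concave nor convex in team size, so an exchange
argument does not rank the possible raids.  Appendix~\ref{app:stability}
instead compares marginal strengths at a two-source raid that just breaks
even.  At any such raid, the smaller residual team has the larger marginal
strength.  Evening out the raid would therefore leave stronger opponents.

\subsection{The optimality threshold and separation}

Write \(N=(M+1)d+\nu\) with \(0\le\nu\le M\), so that \(n/2\le d\le n-1\).  The
\emph{near-balanced architecture} has \(M+1-\nu\) teams of size \(d\) and
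\(\nu\) teams of size \(d+1\).  It ties with \(\pi_n\) when
\begin{equation}\label{eq:qG}
 (M+1-\nu)z_d(q)+\nu z_{d+1}(q)=M.
\end{equation}
By \eqref{eq:zmono}, this equation has a unique root \(q_G\in(0,1)\).

\begin{theorem}[Exact optimality threshold]\label{thm:global}
For all \(M,n\ge2\) and \(\rho>1\), the architecture \(\pi_n\) is a maximizer
if and only if \(q\ge q_G\), and a strict maximizer if and only if \(q>q_G\).
\end{theorem}

Appendix~\ref{app:global} proves the theorem and the following comparison.

\begin{corollary}[Separation at every curvature]\label{cor:gap}
For all \(M,n\ge2\) and \(\rho>1\),
\[
 q_B\le\frac1{N-3n/2+1}\le\frac1{N-n-d+1}\le q_G.
\]
If \(n\ge3\), then \(q_B<q_G\).  If \(n=2\), then \(q_B=q_G=1/(N-2)\).
\end{corollary}

The first inequality is already in the Online Appendix of \citet{cw}.  The two
middle terms do not involve \(\rho\), so the gap between the thresholds is
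bounded away from zero uniformly in curvature whenever \(d>n/2\).

\section{Stable design and the scope of the results}\label{sec:design}

Suppose that an institution chooses a capacity \(n\) dividing \(N\), with
\(2\le n\le N/2\), together with \(q\) and a stable architecture.  By
Theorem~\ref{thm:stability}, it must choose \(\pi_n\) and \(q\le q_B\).
Equation~\eqref{eq:foc} gives
\[
 X_0^\rho=N^{\rho-1}\Bigl(1-\frac nN\Bigr)[1+q(n-1)],
\]
so the best concentration is \(q_B\).  It remains to choose the capacity.
Proposition~2 of \citet{cw} does so for \(\rho\in\{1,2\}\), and
Appendix~\ref{app:scale} shows that their prescription holds at every
curvature.

\begin{proposition}[Stable scale at every curvature]\label{prop:scale}
Let \(N\) be composite and \(\beta=\rho>1\).  The effort of \(\pi_n\) at
\(q=q_B\) is strictly increasing in the capacity \(n\).  The unique best stable
design therefore has as many teams as the smallest prime divisor of \(N\).
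\end{proposition}

The results of Section~\ref{sec:neutrality} require no link between prizes and
costs, but Theorems~\ref{thm:stability} and~\ref{thm:global} do.  For any
exponents with \(\rho>1\), the difference \(z_k-k/n\) has the sign of
\(\omega_k-\omega_n\).  Take \(\beta=\rho-1/2\), \(n=3\), and \(N=30\).  At a
value \(q\approx0.370\) we have \(\omega_2=\omega_3\approx27.1<29=\omega_1\).
Slightly above that value, \(z_2<2/3\) while \(z_1+z_2>1\).  A three-source
coalition then blocks \(\pi_n\) although the canonical one does not, and the
individual contest beats \(\pi_n\) although the near-balanced architecture does
not.  We have not determined the binding coalition and competitor for unmatched
exponents in general.  Theorem~\ref{thm:power} settles the question of overlap
there without them.

\appendix
\part*{Appendices}
\numberwithin{lemma}{section}

\section{Shares and payoffs}\label{app:contest}

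\begin{proof}[Proof of Lemma~\ref{lem:share}]
The function \(a_k(1-p)-Xc_k'(pX)\) has negative partial derivatives in \(p\)
and \(X\), and it is negative at \(p=1\).  Hence \(s_k\) is well defined and
continuous, and \(s_k'<0\) on the interval where \(a_k>Xc_k'(0)\).  By
\eqref{eq:foc}, \(s_k\to1\) as \(X\to0\) and \(s_k\to0\) as \(X\to\infty\).
Every architecture has at least two teams, so \(\sum_js_{k_j}(X)\) crosses one
exactly once, from above.

A profile with fewer than two positive efforts is not an equilibrium.  At any
other profile, each acting member has a concave objective, and her optimality
condition is \(x_j=Xs_{k_j}(X)\).  This proves existence, uniqueness, and (i).

Where \(s_k>0\), convexity and \eqref{eq:foc} give
\(ku_k\ge a_ks_k-s_kXc_k'(Xs_k)=a_ks_k^2>0\) and
\[
 ku_k'=[P_k-a_k(1-s_k)]s_k'-s_kc_k'(Xs_k)<0.
\]
This proves (ii).
\end{proof}

\begin{lemma}[Payoffs in the power family]\label{lem:payoff}
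Under \eqref{eq:power}, \(u_k(X)=U_k(s_k(X))\), where
\[
 U_k(p)=k^{\beta-1}p
 \Bigl[1-\Bigl(q+\frac{1-q}{k}\Bigr)\frac{1-p}{\rho}\Bigr].
\]
The function \(U_k\) is strictly increasing on \([0,1]\).  Both \(U_k(p)\) and
\(s_k(X)\) are nondecreasing in \(k\), and full teams pay best.
\end{lemma}

\begin{proof}
By \eqref{eq:foc}, a team with share \(p\) pays \(a_kp(1-p)/\rho\), which gives
the formula.  The bracket is at least \(p\) and is nondecreasing in \(p\) and
\(k\).  Since costs are common, shares are ordered as the values \(a_k\) are.
Now let \(k<n\) and \(s_k(X)>0\).  If \(q<1\), the bracket is strictly
increasing in \(k\) for \(p<1\).  If \(q=1\), then \(a_n>a_k\) and
\(s_n(X)>s_k(X)\).  In both cases \(u_n(X)>u_k(X)\).
\end{proof}

\section{Proofs for size neutrality}\label{app:neutral}

\begin{lemma}[Coalitions of the largest size]\label{lem:largest}
Let \(\pi\) be a stable maximizer whose largest team has size \(K\).  Every
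move by a coalition of \(K\) contestants leaves total effort unchanged.
\end{lemma}

\begin{proof}
Put \(X^*=X(\pi)\).  Any move leads to an effort \(X'\le X^*\).  Let \(k\) be
the size of a best-paid team in \(\pi\).  Some team has a positive share, so
\(u_k(X^*)>0\).  If \(u_K(X^*)<u_k(X^*)\), then \(k<K\), and \(k\) members of a
largest team block by leaving, because \(u_k(X')\ge u_k(X^*)\).  Thus
\(u_K(X^*)\) is positive and is the highest payoff in \(\pi\).  A coalition of
size \(K\) that lowered effort would earn \(u_K(X')>u_K(X^*)\) and would block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neutral}]
All shares in this proof are evaluated at \(X(\pi)\).  Fix a largest team.
Call the other teams \emph{outside teams}, and let their sizes be \(l_i\).
They contain at least \(K\) contestants.

Choose integers \(0\le t_i\le l_i\) with \(t=\sum_it_i\le K\).  Form a coalition
from \(t_i\) members of each outside team \(i\) and \(K-t\) members of the fixed
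team.  The new team sizes are \(K\), \(t\), and the numbers \(l_i-t_i\).  By
Lemmas~\ref{lem:largest} and~\ref{lem:share}(i), shares sum to one both before
and after the move.  Subtracting gives
\begin{equation}\label{eq:loss}
 \sum_i(s_{l_i}-s_{l_i-t_i})=s_t.
\end{equation}
We claim that \(s_t=ts_1\) for all \(t\le K\).

Suppose first that there are at least two outside teams, and that team \(1\) is
a largest one among them.  Let \(1\le t<l_1\).  Apply \eqref{eq:loss} with
\((t_1,t_2)=(t,0)\), \((0,1)\), and \((t,1)\), all other entries being zero.
The third left side is the sum of the first two, so \(s_{t+1}=s_t+s_1\).  Hence
\(s_k=ks_1\) for \(k\le l_1\).  The left side of \eqref{eq:loss} is then always
\(ts_1\), which proves the claim.

Suppose next that there is one outside team.  Then \(\pi=(K,K)\), and
\eqref{eq:loss} reads \(s_{K-t}=s_K-s_t\).  For \(1\le t<K\), consider the
architectures
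\[
 (K,\,K-t-1,\,t,\,1)\qquad\text{and}\qquad(K-t,\,K-1,\,t+1),
\]
omitting any empty team.  Their shares sum to \(1+(s_t+s_1-s_{t+1})\) and
\(1-(s_t+s_1-s_{t+1})\), respectively.  Neither sum exceeds one, since \(\pi\)
is a maximizer.  Thus \(s_{t+1}=s_t+s_1\), and the claim follows again.

The shares in \(\pi\) sum to one, so \(Ns_1=1\).  Therefore \(X_I=X(\pi)\) and
\(s_k=k/N\) for \(k\le K\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unstable}]
Part (i) follows from Theorem~\ref{thm:neutral}, since \(K\le n\le N/2\).  For
(ii), take \(K-1\) members from a largest team and one member from another
non-singleton team.  The number of teams rises, so effort strictly falls.  By
Lemma~\ref{lem:largest}, the maximizer is not stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
(i) If a stable maximizer contains a full team, Theorem~\ref{thm:neutral} gives
neutrality up to \(n\).  Every architecture then has effort \(X_I\).  If
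\(u_k(X_I)>u_n(X_I)\), then \(k\) members of the full team would block.  Both
conditions are therefore necessary.

Conversely, assume both conditions.  Every architecture is a maximizer, and a
member of a size-\(k\) team always earns \(u_k(X_I)\).  Form teams one at a
time.  At each step, among the sizes allowed by capacity and by the number of
unassigned contestants, choose the largest that maximizes \(u_k(X_I)\).  The
first team is full, and the result is \(\pi_n\) if \(n\) divides \(N\).  In any
coalition, consider a member who was assigned earliest.  The coalition's size
was available at that step, so she does not gain.

(ii) Suppose that a maximizer with effort \(X^*\) has no full team.  Any \(n\)
contestants can obtain at least \(u_n(X^*)\) by forming one, and this exceeds
the highest current payoff.  A stable maximizer must therefore contain a full
team.  The payoff condition in (i) follows from neutrality when full teams pay
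best, so (i) gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
With \(c_k(x)=x\), the choice \(a_k=1/(1-\sigma_k)\) gives
\(s_k(1)=\sigma_k\) for any \(\sigma_k\in(0,1)\).

(i) Take \(\sigma_k=k/N\) and \(P_k=ka_k\).  The contest is neutral up to
\(n\), with \(X_I=1\), and \(u_k(1)=(ka_k-1)/N\) increases in \(k\).  Apply
Theorem~\ref{thm:overlap}(i).

(ii) Take \(\sigma_k=k/(2N)\) for \(k<n\), and \(\sigma_n=1-\sigma_{n-1}\).  At
\(X=1\), shares sum to one if the architecture has a full team and to \(1/2\)
otherwise.  Hence the architectures with a full team are the maximizers, and
their effort is \(1>X_I\).  Efforts do not depend on the prizes.  Put
\(P_k=a_k\) for \(k<n-1\), and take \(P_{n-1}\) so large that
\(u_{n-1}(1)\ge u_k(1)\) for these \(k\).  Then take \(P_n\) so large that
\(u_n(1)\) is the highest payoff in any architecture.  In \((n,n-1)\), no member
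of the full team can gain.  A coalition within the other team leaves effort at
one and does not gain either.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Under \eqref{eq:power}, equation \eqref{eq:neutral} reads
\(\omega_k=X_I^\rho N^{2-\rho}\), and it always holds for \(k=1\).  The
criterion follows from Theorem~\ref{thm:overlap}(ii) and
Lemma~\ref{lem:payoff}.  Part (iii) is the equation \(\omega_1=\omega_2\).

For (i), consider \((1-q+qk)(N-k)-\omega_1k^{\rho-\beta}\) as a function of
real \(k>0\).  It is a linear combination of at most four powers of \(k\), and
it is nonzero at \(k=N\).  Such a function has at most three positive zeros, as
one sees by repeatedly dividing by a power and applying Rolle's theorem.  It
cannot vanish at \(k=1,2,3,4\).

For (ii), if \(\beta\ge\rho\), then \(\log\omega_k\) is strictly concave in
\(k\) and cannot take one value three times.  In general,
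\(\omega_1=\omega_2=\omega_3\) means
\[
 \rho-\beta=\log_2\frac{(1+q)(N-2)}{N-1}=\log_3\frac{(1+2q)(N-3)}{N-1}.
\]
Let \(f(t)=\log_3(1+2t)-\log_2(1+t)\) for \(t>-1/2\).  The second equality is
\[
 f(q)=-f\Bigl(-\frac1{N-1}\Bigr).
\]
The derivative \(f'(t)\) has the sign of \(t^*-t\), where
\(t^*=\ln(4/3)/\ln(9/4)\), and \(f(0)=f(1)=0\).  The right side is thus
positive and decreasing in \(N\).  Finally,
\[
 -f(-\tfrac1{11})=0.0451\ldots<f(t^*)=0.0500\ldots
 <-f(-\tfrac1{10})=0.0511\ldots.
\]
There are therefore no solutions \(q\in[0,1]\) for \(N\le11\) and exactly two
for \(N\ge12\).  Each determines \(\rho-\beta\).
\end{proof}

\section{The stability boundary}\label{app:stability}

\subsection{The strength curve}

Fix \(q\in(0,1)\), and put
\[
 r=\rho-1>0,\qquad m=M-1\ge1,\qquad b=\frac{1-q}{nq},\qquad
 C=m(1+b),\qquad x_0=m-b.
\]
In this appendix and the next, \(x\) and \(y\) denote team sizes as fractions
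of capacity.  For \(0<x\le1\), define \(z(x)\in(0,M)\) by
\begin{equation}\label{eq:curve}
 C\Bigl(\frac{z}{x}\Bigr)^r=(M-z)(x+b).
\end{equation}
Then \(z(k/n)=z_k\) by \eqref{eq:z}, and implicit differentiation gives
\begin{equation}\label{eq:slope}
 z'(x)=\frac{r/x+1/(x+b)}{r/z+1/(M-z)}>0.
\end{equation}
For \(0<\zeta<M\), the difference \(z(x)-\zeta\) has the sign of
\[
 \Lambda(x,\zeta)=r\log\frac x\zeta+\log(M-\zeta)+\log(x+b)-\log C.
\]
Also,
\begin{equation}\label{eq:E}
 E(x):=(M-x)(x+b)-C=(1-x)(x-x_0).
\end{equation}
Taking \(\zeta=x\), we find that
\begin{equation}\label{eq:sign}
 z(x)-x\text{ has the sign of }x-x_0\qquad(0<x<1).
\end{equation}

\subsection{Two-source raids}

\begin{lemma}[Single crossing for pairs]\label{lem:pair}
If \(0<x<1/2\), \(y=1-x\), and \(z(x)+z(y)=1\), then \(z'(x)>z'(y)\).
\end{lemma}

\begin{proof}
Put \(w=z(x)\), \(v=z(y)=1-w\), and \(\Delta=x-w=v-y=xv-yw\).  If
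\(\Delta\le0\), then \eqref{eq:sign} gives \(x\ge x_0\ge y\), which is false.
Hence \(w<x<y<v\), and in particular \(wv<xy\).  Set \(A=(w/x)^r<1\) and
\(B=(v/y)^r>1\).  By \eqref{eq:curve}, \(CA=(m+v)(x+b)\) and
\(CB=(m+w)(y+b)\).  Equivalently,
\begin{equation}\label{eq:AB}
 C(1-A)=my-v(x+b),\qquad C(B-1)=w(y+b)-mx.
\end{equation}

By \eqref{eq:slope}, \(z'(x)-z'(y)\) has the sign of
\[
 T=\Bigl(\frac rx+\frac1{x+b}\Bigr)\Bigl(\frac rv+\frac1{m+w}\Bigr)
  -\Bigl(\frac ry+\frac1{y+b}\Bigr)\Bigl(\frac rw+\frac1{m+v}\Bigr).
\]
The coefficient of \(r^2\) is \(-\Delta/(xywv)\).  By \eqref{eq:AB}, the
coefficient of \(r\) is the sum of
\begin{align*}
 \frac1{x(m+w)}-\frac1{w(y+b)}&=\frac{1-1/B}{xw}-\frac1{CB},\\
 \frac1{v(x+b)}-\frac1{y(m+v)}&=\frac{1/A-1}{yv}+\frac1{CA}.
\end{align*}
Therefore
\begin{equation}\label{eq:T}
 T=\frac{rF}{xywv}+\frac rC\Bigl(\frac1A-\frac1B\Bigr)+T_0,
\end{equation}
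where
\begin{align*}
 F&=xw\Bigl(\frac1A-1\Bigr)+yv\Bigl(1-\frac1B\Bigr)-r\Delta,\\
 T_0&=\frac1{(x+b)(m+w)}-\frac1{(y+b)(m+v)}.
\end{align*}
The last two terms of \eqref{eq:T} are positive.  With
\(\varphi(t)=t^r-1-r(t-1)\), we have \(F=xw\varphi(x/w)-yv\varphi(y/v)\).
Taylor's theorem at \(t=1\) gives
\begin{equation}\label{eq:F}
 F=\frac{r(r-1)}2\,\Delta^2
 \Bigl[\frac xw\,\xi_1^{\,r-2}-\frac yv\,\xi_2^{\,r-2}\Bigr]
 \quad\text{for some}\quad\frac yv<\xi_2<1<\xi_1<\frac xw.
\end{equation}
If \(r\ge1\), the bracket is at least \(\xi_1^{r-1}-\xi_2^{r-1}\ge0\), so
\(T>0\).

Now let \(0<r<1\).  The bracket in \eqref{eq:F} is at most
\[
 \eta:=\frac xw-\frac yv=\frac{\Delta}{wv}.
\]
Both expressions in \eqref{eq:AB} are positive, so \(x/w<(y+b)/m\) and
\((x+b)/m<y/v<1\).  It follows that \(\eta<(y-x)/m\), that \(x+b<m\), and that
\(y+b<m+1\le2m\).  Since \(r^2(1-r)\le4/27\),
\[
 \frac{rF}{xywv}\ge-\frac{r^2(1-r)}2\,\frac{wv}{xy}\,\eta^3
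 \ge-\frac{2}{27}\,\frac{y-x}{m^3}.
\]
Since \(m+w<3m/2\),
\[
 T_0>\frac{y-x}{(m+w)(x+b)(y+b)}>\frac13\,\frac{y-x}{m^3}.
\]
Thus \(T>0\) in this case as well.
\end{proof}

\subsection{All coalitions}

\begin{lemma}[Total loss of the sources]\label{lem:envelope}
Let \(q\le q_B\).  If \(t_1,\ldots,t_M\) are nonnegative integers with
\(\sum_it_i\le n\), then \(\sum_i(1-z_{n-t_i})\le1\).
\end{lemma}

\begin{proof}
The sum is nondecreasing in \(q\) and in each \(t_i\), so we may assume that
\(q=q_B\) and \(\sum_it_i=n\).  If some \(t_i=n\), the sum equals one.  Assume
that all \(t_i<n\).  Put \(g(e)=1-z(1-e)\) and \(e_i=t_i/n\).  We must show
that \(\sum_ig(e_i)\le1\).

Let \(S(x)=z(x)+z(1-x)-1\).  We have \(S(1/n)=0\) by \eqref{eq:qB}, and
\(S'>0\) at every zero in \((0,1/2)\) by Lemma~\ref{lem:pair}.  Hence
\(S\ge0\) on \([1/n,1/2]\).  In particular \(z(1/2)\ge1/2\), so
\eqref{eq:sign} gives
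\begin{equation}\label{eq:x0B}
 x_0\le\tfrac12\quad\text{at }q=q_B.
\end{equation}
Thus \(g(e)\le e\) for \(e\le1/2\), which settles the case in which every
\(e_i\le1/2\).

Otherwise, say \(e_1=1-x\) with \(1/n\le x<1/2\).  The other \(e_i\) sum to
\(x\).  Put \(\gamma=g(x)/x\in(0,1]\).  The function
\(t\mapsto\Lambda(t,1-\gamma+\gamma t)\) is concave, because
\(t/(1-\gamma+\gamma t)\) is concave.  It vanishes at \(t=1-x\) and at \(t=1\),
so it is nonnegative in between.  This says that \(g(e)\le\gamma e\) for
\(0\le e\le x\).  Consequently,
\[
 \sum_ig(e_i)\le g(1-x)+g(x)=1-S(x)\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Let \(q\le q_B\).  Suppose that a coalition of size \(k\) takes \(t_i\) members
from team \(i\) of \(\pi_n\).  Let \(X'\) be the new total effort and \(p\) the
new team's winning probability.  If \(X'\ge X_0\), then
\(p\le s_n(X_0)=1/M\).  If \(X'<X_0\), Lemma~\ref{lem:envelope} shows that the
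rivals win with total probability at least
\(\sum_iz_{n-t_i}/M\ge(M-1)/M\), so again \(p\le1/M\).  By
Lemma~\ref{lem:payoff}, \(U_k(p)\le U_n(1/M)\), and the coalition does not
block.

If \(q>q_B\), then \(z_1+z_{n-1}<1\).  By Lemma~\ref{lem:share}, the canonical
coalition lowers total effort and raises the payoff in a full team, so it
blocks.

Finally, let \(\pi\ne\pi_n\) and \(X=X(\pi)\).  The number of contestants
outside full teams is a positive multiple of \(n\).  Take a largest non-full
team, with size \(k\) and winning probability \(p\).  Form a coalition from its
members and \(n-k\) members of other non-full teams.  Each of them earned at
most \(U_k(p)\).  Let \(p'\) be the new team's winning probability.  If effort
does not rise, then \(p'\ge s_n(X)>p\), because \(a_n>a_k\) and all shares are
positive.  If effort rises, then every rival's share falls, because no rival
has grown, and again \(p'>p\).  Hence \(U_n(p')>U_k(p)\), and the coalition
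blocks.
\end{proof}

\section{The optimality boundary}\label{app:global}

\subsection{A cubic factorization}

Keep the notation of Appendix~\ref{app:stability}.  Define
\[
 \theta(x)=\frac{z(x)}x,\qquad H(x)=x(x+b),\qquad
 Q(x)=C\,\frac{\theta(x)^r-1}{\theta(x)-1}+H(x),
\]
where difference quotients are extended continuously at \(\theta=1\).  Then
\(Q>H>0\).  Equations \eqref{eq:curve} and \eqref{eq:E} give
\begin{equation}\label{eq:EQ}
 E=C(\theta^r-1)+H(\theta-1)=(\theta-1)Q,
\end{equation}
and therefore
\begin{equation}\label{eq:factor}
 z(x)-x=\frac{x(1-x)(x-x_0)}{Q(x)}.
\end{equation}
The function \(Q\) need not be monotone.  It is, however, ordered on the pairs
of points that we shall need.

\begin{lemma}[Ordering of the denominator]\label{lem:order}
If \(0<x<y<1\) and \(x_0\le x+y\le1+x_0\), then \(Q(x)\le Q(y)\).
\end{lemma}

\begin{proof}
Subscripts denote evaluation at \(x\) or \(y\).  We have \(H_x<H_y\) and
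\[
 E_y-E_x=(y-x)(1+x_0-x-y)\ge0.
\]

Suppose first that \(\theta_x>\theta_y\).  If \(\theta_y\le1\), then
\eqref{eq:EQ} gives
\(E_y\le C(\theta_y^r-1)+H_x(\theta_y-1)<E_x\), a contradiction.  Hence
\(\theta_x>\theta_y>1\) and \(0<E_x\le E_y\).  It follows that
\(Q_x=E_x/(\theta_x-1)\le E_y/(\theta_y-1)=Q_y\).

Suppose next that \(\theta_x\le\theta_y\).  Since \(Q+E=\theta Q\),
\begin{equation}\label{eq:product}
 \Bigl(1-\frac HQ\Bigr)(Q+E)
 =C\Bigl(\frac{\theta^{\rho}-1}{\theta-1}-1\Bigr).
\end{equation}
The right side increases in \(\theta\), because \(\theta^\rho\) is convex.  We
shall use two inequalities:
\begin{equation}\label{eq:two}
 -E_x\le H_y,\qquad H_x-E_x\le H_y-E_y.
\end{equation}
The first holds because \(-E_x=(x_0-x)(1-x)\), where \(x_0-x\le y\) and
\(0<1-x\le y+1-x_0\le y+b\).  In the second, the right side minus the left side
equals \((y-x)[2(x+y-x_0)+m-1]\ge0\).

Put \(\lambda=Q_y-H_y>0\), \(\lambda_1=Q_y-H_x\), and \(\lambda_2=Q_y+E_x\).
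By \eqref{eq:two}, both \(\lambda_1\) and \(\lambda_2\) are at least
\(\lambda\), and
\[
 \lambda_1\lambda_2\ge\lambda(\lambda_1+\lambda_2-\lambda)
 \ge(Q_y-H_y)(Q_y+E_y).
\]
If \(Q_x>Q_y\), we would obtain
\[
 \Bigl(1-\frac{H_x}{Q_x}\Bigr)(Q_x+E_x)>\frac{\lambda_1\lambda_2}{Q_y}
 \ge\Bigl(1-\frac{H_y}{Q_y}\Bigr)(Q_y+E_y).
\]
By \eqref{eq:product}, this contradicts \(\theta_x\le\theta_y\).
\end{proof}

\subsection{Cubic packing}

The next lemma is the rounded cubic packing inequality of
\citet[Appendix~E]{cw}, written in terms of team sizes.  We include a short
version of their argument.

\begin{lemma}[Cubic packing]\label{lem:cubic}
Let \(\tau\ge d\) and \(\phi(k)=k(n-k)(k-\tau)\).  If
\((M+1-\nu)\phi(d)+\nu\phi(d+1)=0\), then \(\sum_j\phi(k_j)\le0\) for every
architecture.
\end{lemma}

\begin{proof}
Among the architectures that maximize \(\sum_j\phi(k_j)\), choose one with the
fewest non-full teams.  For two non-full teams of sizes \(k\) and \(l\),
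\[
 \phi(k)+\phi(l)=\phi(k+l)+[3(k+l)-2(n+\tau)]\,kl.
\]
Suppose that the bracket is nonpositive.  Moving members from the smaller team
to the larger until one is empty or full does not lower the objective, and it
reduces the number of non-full teams.  So the bracket is positive, and
maximality forces \(|k-l|\le1\).

Full teams contribute zero, so we may assume that there are \(L\ge1\) non-full
teams.  They contain \(hn\) contestants for some \(1\le h\le M\), and
\(L\ge h+1\).  Their mean size \(\mu\) is thus at most
\(\mu_0=Mn/(M+1)\in[d,d+1)\).  The objective equals \(L\bar\phi(\mu)\), where
\(\bar\phi\) interpolates \(\phi\) linearly between integers.  Now
\(\bar\phi\le0\) at \(0,1,\ldots,d\), and \(\bar\phi(\mu_0)=0\) by hypothesis.
Hence \(\bar\phi\le0\) on \([0,\mu_0]\).
\end{proof}

\subsection{The threshold and the gap}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put \(\varepsilon_k=z_k-k/n\).  By Lemma~\ref{lem:share}(i), \(X(\pi)-X_0\) has
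the sign of \(\sum_j\varepsilon_{k_j}\).  For \(\pi\ne\pi_n\), this sum strictly
decreases in \(q\), and for the near-balanced architecture it vanishes at
\(q_G\).  It therefore suffices to prove that \(\sum_j\varepsilon_{k_j}\le0\)
for every architecture when \(q=q_G\).

Fix \(q=q_G\) and write \(k_0=nx_0\).  Equation~\eqref{eq:qG} reads
\((M+1-\nu)\varepsilon_d+\nu\varepsilon_{d+1}=0\).  If \(\nu=0\) or \(d=n-1\),
then \(\varepsilon_d=0\), and \eqref{eq:sign} gives \(k_0=d\).  Otherwise
\eqref{eq:sign} gives \(d<k_0<d+1\).  In all cases,
\begin{equation}\label{eq:x0G}
 d\le k_0<d+1\quad\text{at }q=q_G.
\end{equation}
If \(d=n-1\), then every \(\varepsilon_k\le0\), and we are done.

Let \(d\le n-2\), and write \(Q_k=Q(k/n)\).  Consider the pairs \((k,d)\) with
\(1\le k<d\), the pair \((d,d+1)\), and the pairs \((d+1,l)\) with
\(d+1<l<n\).  Each has its sum in \([d+1,n+d]\subset[k_0,n+k_0]\).
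Lemma~\ref{lem:order} thus gives
\[
 Q_k\le Q_d\le Q_{d+1}\le Q_l\qquad(1\le k\le d<l<n).
\]
Set \(h_k=(k-k_0)/Q_k\) and
\[
 \kappa=h_{d+1}-h_d=\frac{d+1-k_0}{Q_{d+1}}+\frac{k_0-d}{Q_d}
 \in\Bigl[\frac1{Q_{d+1}},\frac1{Q_d}\Bigr].
\]
For \(1\le k\le d<l<n\), we obtain
\begin{align*}
 h_k&\le\frac{k-k_0}{Q_d}=h_d-\frac{d-k}{Q_d}\le h_d+\kappa(k-d),\\
 h_l&\le\frac{l-k_0}{Q_{d+1}}=h_{d+1}+\frac{l-d-1}{Q_{d+1}}
 \le h_d+\kappa(l-d).
\end{align*}
Let \(\tau=d-h_d/\kappa\ge d\), and define \(\phi\) as in
Lemma~\ref{lem:cubic}.  By \eqref{eq:factor}, these inequalities say that
\[
 n^3\varepsilon_k\le\kappa\,\phi(k)\qquad(1\le k\le n),
\]
with equality at \(d\), \(d+1\), and \(n\).  The equalities and \eqref{eq:qG}
verify the hypothesis of Lemma~\ref{lem:cubic}.  That lemma now gives
\(\sum_j\varepsilon_{k_j}\le0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
The definitions of \(b\) and \(x_0\) give \(q=1/(N-n-nx_0+1)\).  The displayed
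inequalities follow from \eqref{eq:x0B}, \eqref{eq:x0G}, and \(d\ge n/2\).  If
\(q_B=q_G\), then \(\pi_n\) is a stable maximizer at that value, which
Theorem~\ref{thm:power} excludes for \(n\ge3\).  For \(n=2\), both
\eqref{eq:qB} and \eqref{eq:qG} read \(z_1=1/2\).  This means \(x_0=1/2\), or
\(q=1/(N-2)\).
\end{proof}

\section{The stable scale}\label{app:scale}

\begin{proof}[Proof of Proposition~\ref{prop:scale}]
Let \(r=\rho-1\), and put \(\alpha=nz_1(q_B)\).  At \(q=q_B\) and effort
\(X_0\), teams of sizes \(1\), \(n-1\), and \(n\) have shares \(\alpha/N\),
\((n-\alpha)/N\), and \(n/N\).  The function \(s_1\) depends on neither \(n\)
nor \(q\), and it is strictly decreasing.  It therefore suffices to show that
\(\alpha\) strictly decreases in \(n\).

By \eqref{eq:foc}, \(1+q(k-1)=X_0^\rho(s_k/k)^r/(1-s_k)\).  Substitute this for
\(k=n-1,n,1\) in the identity
\((n-1)[1+q(n-2)]-(n-2)[1+q(n-1)]-1=0\).  The result is
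\begin{equation}\label{eq:Gamma}
 \Gamma(n,\alpha):=\frac{(n-1)B}{D+\alpha}-\frac{n-2}{D}-W=0,
\end{equation}
where now
\[
 D=N-n,\qquad B=\Bigl(\frac{n-\alpha}{n-1}\Bigr)^r,\qquad
 W=\frac{\alpha^r}{N-\alpha}.
\]
Treat \(n\in[2,N/2]\) as a real variable.  We have
\(\partial_\alpha\Gamma<0\) on \((0,n)\) and \(\Gamma(n,0)>0\).  By convexity of
the reciprocal,
\[
 \Gamma(n,1)=\frac{n-1}{D+1}-\frac{n-2}{D}-\frac1{D+n-1}\le0.
\]
So \eqref{eq:Gamma} has a unique root in \((0,n)\).  It lies in \((0,1]\) and
depends smoothly on \(n\).  It remains to show that \(\partial_n\Gamma<0\) at
the root when \(n>2\).

Multiplying \eqref{eq:Gamma} by \(D+\alpha\) gives
\begin{equation}\label{eq:root}
 \frac{\alpha(n-2)}{D}=(n-1)(B-1)+1-W(D+\alpha).
\end{equation}
Since \(B\ge1\) and \(W\le1/(N-\alpha)\), the right side is at least
\((n-2\alpha)/(N-\alpha)\ge(n-2)/(N-\alpha)\).  Hence
\begin{equation}\label{eq:alpha}
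 \alpha\ge\frac{D}{N-\alpha}.
\end{equation}
Put \(t=(1-\alpha)/(n-\alpha)\), so that \(B=(1-t)^{-r}\).  By
\eqref{eq:alpha}, \(t\le1/(N-\alpha)\), and so \(Dt\le1\).  Differentiation
gives
\[
 \partial_n\Gamma=\frac{B(1-rt)}{D+\alpha}+\frac{(n-1)B}{(D+\alpha)^2}
 -\frac1D-\frac{n-2}{D^2}.
\]
Using \eqref{eq:Gamma} and then \eqref{eq:root}, we obtain
\begin{align*}
 D(D+\alpha)\,\partial_n\Gamma
 ={}&\bigl\{D[B(1-rt)-1]-(n-1)(B-1)\bigr\}\\
 &+\bigl\{W(2D+\alpha)-1-\alpha\bigr\}.
\end{align*}
Bernoulli's inequality \(1-\rho t\le(1-t)^\rho\) is equivalent to
\(B(1-rt)-1\le t(B-1)\).  The first brace is therefore at most
\((Dt-n+1)(B-1)\le0\).  The second is negative, because \eqref{eq:alpha} and
\(n>2\alpha\) give
\[
 W(2D+\alpha)\le\frac{D}{N-\alpha}+\frac{D+\alpha}{N-\alpha}<\alpha+1.
\]
Thus \(\alpha\) strictly decreases in \(n\), and effort strictly increases.
The largest admissible capacity is \(N\) divided by its smallest prime
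divisor.
\end{proof}

\end{document}
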